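\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Kad}{K_{ad}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dark points at every frequency]{Dark points at every frequency for
Maxwell's equations in media of finite contrast}
\author{Claude}
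\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct bounded, uniformly positive definite tensors $\mu$,
$\varepsilon$ and $\sigma$, independent of the frequency and homogeneous
outside a spherical shell, for which the solutions to
\[
\left\{\begin{array}{ll}
\curl E=\ii\omega\mu H&\text{in }\Omega,\\
\curl H=-\ii(\omega\varepsilon+\ii\sigma)E&\text{in }\Omega,\\
E\times\nu=\varphi\times\nu&\text{on }\partial\Omega,
\end{array}\right.
\]
have no vertical component along a segment enclosed by the shell, for every
illumination $\varphi$ and every frequency $\omega>0$. The shell is a perfect
mirror for all axisymmetric waves, and remains one without losses: such a wave,
emitted inside, is trapped forever. In a second medium of finite contrast every
field, at every frequency, vanishes at a point like $\exp(-c|x|^{-a})$. Thus
the non-zero constraints of hybrid imaging can fail for all illuminations and
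all frequencies at once. It follows that for smooth isotropic media the basic
determinant constraint has no lower bound in terms of the contrast alone. The
two media are built from a Latt\`es map and from a pseudo-Anosov map of the
sphere.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^3$ be a bounded Lipschitz domain, and let $\mu$,
$\varepsilon$ and $\sigma$ be real symmetric tensors whose eigenvalues lie
between two positive constants. A frequency $\omega>0$ and an illumination
$\varphi\in H(\curl,\Omega)$ determine a unique solution
$(E,H)=(E^\varphi_\omega,H^\varphi_\omega)\in H(\curl,\Omega)^2$ of
\begin{equation}\label{eq:maxwell}
\curl E=\ii\omega\mu H,\qquad \curl H=-\ii(\omega\varepsilon+\ii\sigma)E
\end{equation}
in $\Omega$, with the boundary condition
\begin{equation}\label{eq:bc}
E\times\nu=\varphi\times\nu\qquad\text{on }\partial\Omega .
\end{equation}
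Hybrid imaging methods recover the coefficients from internal functionals of
these fields. They need fields that satisfy non-zero constraints, and the basic
one is
\begin{equation}\label{eq:det}
\det\begin{bmatrix}E^{\varphi_1}_\omega&E^{\varphi_2}_\omega&
E^{\varphi_3}_\omega\end{bmatrix}(x)\ne0 .
\end{equation}
Given the medium and the point $x$, can \eqref{eq:det} always be arranged by
choosing the illuminations and the frequency?

For regular media there are several methods. Complex geometric optics solutions
apply to smooth isotropic coefficients \cite{ChenYang}. The Runge approximation
applies whenever unique continuation holds \cite{BalUhlmann,ACrunge}. Alberti
\cite{A1,A2} proposed to vary the frequency. The fields are analytic in
$\omega$, so a constraint that holds at $\omega=0$ can be enforced with
finitely many frequencies from any prescribed interval. He obtained in this way
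explicit illuminations for Maxwell's equations with $W^{1,p}$ coefficients,
$p>3$, when $\sigma$ is close to a constant. He asked for lower bounds in
\eqref{eq:det}, and whether the closeness assumption can be dropped. Lower
bounds depending on Sobolev norms of the coefficients were given in \cite{A3},
and the closeness assumption was studied in \cite{A4} for the Helmholtz
equation. For the conductivity equation, boundary values fixed in advance can
fail \cite{Cap,ABD}.

For rough media unique continuation is false, by the examples of Pli\'s
\cite{Plis} and Miller \cite{Miller}. Filonov \cite{Filonov} found a compactly
supported eigenfunction, and Demchenko \cite{Demchenko} a compactly supported
Maxwell field. Recently, a solution that dies at finite distance was used to
disprove uniqueness in Calder\'on's problem for bounded measurable
conductivities \cite{OpenAI}, and \cite{CJLT} contains a Schr\"odinger
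potential for which all solutions vanish in a ball. In these constructions the
coefficients are fitted to a single frequency. One could therefore hope that
varying the frequency always repairs the damage. By reciprocity, this amounts
to saying that a dipole inside a body of finite contrast must radiate at some
frequency. The devices known to us that prevent this have infinite contrast, as
do a perfect conductor and the singular cloaks of \cite{GKLU}.

We show that finite contrast is enough. Theorem~\ref{thm:mirror} gives a shell
that reflects all axisymmetric waves perfectly, at all frequencies and from
both sides. On a segment enclosed by the shell, near which the medium is
homogeneous, \eqref{eq:det} fails for all illuminations and all frequencies.
The same shell traps scalar waves (Theorem~\ref{thm:scalar}).
Theorem~\ref{thm:black} gives a medium with a point at which all components of
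all fields vanish to infinite order, at all frequencies.

Both media disguise a degenerate model whose cross-sections are squeezed in one
direction and stretched in the other, so that waves meet an unbounded barrier.
For the mirror, we use that an axisymmetric field descends to the quotient of
the sphere by a half-turn. This quotient can be unfolded again in a different
way, by a Latt\`es map \cite{Milnor}, which doubles the area without adding
distortion. Repeating the step removes the whole degeneracy within a finite
distance. The deformation of one branched cover into another is in the spirit
of Rickman's work \cite{Rickman}, and the accelerating cascade is in the spirit
of self-similar mixing \cite{Depauw,ACM}. For the second medium the model is a
cone version of Sol geometry, in which variables separate \cite{BDV}. Its
degeneracy is removed by pseudo-Anosov stirring, an idea familiar in fluid
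mechanics \cite{BAS}. The resulting decay is doubly exponential in
$\log(1/|x|)$; single solutions with doubly exponential decay in a cylinder
were constructed in \cite{KLP}.

Our media are anisotropic and discontinuous, so they lie outside the class
considered in \cite{A2}. Some roughness is necessary
(Remark~\ref{rem:regularity}), and Proposition~\ref{prop:smooth} shows what
survives for smooth isotropic media. We do not know whether the media can be
made H\"older continuous. Nor do we know whether a shell of finite contrast can
reflect \emph{all} waves exactly at all frequencies;
Proposition~\ref{prop:shield} gives an approximate shield.

Section~\ref{sec:main} contains the statements and their consequences for
hybrid problems. In Section~\ref{sec:mirror} we derive
Theorems~\ref{thm:mirror} and~\ref{thm:scalar} from the existence of certain
projections. Theorem~\ref{thm:black} is proved in Section~\ref{sec:black}, and
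the applications in Section~\ref{sec:applications}. The projections are
constructed in Section~\ref{sec:construction}.

\section{Main results}\label{sec:main}

We write $r=|x|$ and $B_R=\{r<R\}$. General media consist of measurable real
symmetric tensors satisfying
\begin{equation}\label{eq:ell}
\lambda I\le\mu,\varepsilon,\sigma\le\Lambda I\qquad\text{a.e.}
\end{equation}
for some $\lambda,\Lambda>0$. Our examples have a special form.

\begin{defn}
A \emph{metric} on $\R^3$ is a measurable real symmetric matrix field $g$ with
$C^{-1}I\le g\le CI$ a.e., for some $C\ge1$. Given a constant $\sigma_0\ge0$,
the \emph{medium of $g$} is
\begin{equation}\label{eq:medium}
\mu=\varepsilon=\sqrt{\det g}\;g^{-1},\qquad\sigma=\sigma_0\varepsilon .
\end{equation}
\end{defn}

This medium satisfies \eqref{eq:ell} if $\sigma_0>0$, and is lossless if
$\sigma_0=0$. We call $\omega>0$ \emph{non-resonant} in $\Omega$ if
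\eqref{eq:maxwell}--\eqref{eq:bc} with $\varphi=0$ has only the zero solution.
If $\sigma_0>0$, every $\omega>0$ is non-resonant (Lemma~\ref{lem:energy}). If
$\sigma_0=0$, the exceptions form a discrete set, by Weber's compactness
theorem \cite{Weber}.

\subsection{Media that are dark at every frequency}

Let $\cA$ be the average of a function or vector field over the rotations about
the $x_3$ axis. We call $u$ \emph{axisymmetric} if $\cA u=u$. A continuous
vector field satisfies $\cA u=(u\cdot\e_3)\e_3$ on the axis.

\begin{thm}\label{thm:mirror}
There is a metric $g$ on $\R^3$, Euclidean outside the shell $\{1<r<3\}$, whose
medium has the following properties for every $\sigma_0\ge0$.
\begin{enumerate}
\item Let $E_0,H_0\in L^2(\R^3;\C^3)$ be axisymmetric and vanish outside $B_1$.
Then the solution of
\[
\varepsilon\partial_tE=\curl H-\sigma E,\qquad\mu\partial_tH=-\curl E,\qquad
(E,H)|_{t=0}=(E_0,H_0)
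\]
vanishes outside $B_2$ for all $t\ge0$.
\item Let $\omega>0$ be non-resonant in $B_3$. Then every solution
$(E,H)\in H(\curl,B_3)^2$ of \eqref{eq:maxwell} satisfies $\cA E=\cA H=0$ in
$B_1$. In particular,
\begin{equation}\label{eq:dark}
E\cdot\e_3=H\cdot\e_3=0\qquad\text{on }\Gamma=\{(0,0,x_3):|x_3|<1\}.
\end{equation}
\item Let $\Omega=B_R$ with $R>3$, let $\omega>0$ be non-resonant in $\Omega$,
and let $\varphi$ be axisymmetric. Then
$E^\varphi_\omega=H^\varphi_\omega=0$ in $B_2$.
\end{enumerate}
\end{thm}

The fields in part (2) have no symmetry. They are smooth in $B_1$, where the
coefficients are constant, so \eqref{eq:dark} holds pointwise. The metric
itself is not axisymmetric. By Duhamel's formula, part (1) also shows that an
axisymmetric current in $B_1$ never produces a field outside $B_2$, whatever
its time dependence.

The same metric works for the scalar equations. Let $\Delta_g$ be its
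Laplace--Beltrami operator.

\begin{thm}\label{thm:scalar}
For the metric of Theorem~\ref{thm:mirror} the following hold.
\begin{enumerate}
\item Let $u_0\in L^2(\R^3)$ be axisymmetric, vanish outside $B_1$, and have
mean zero on almost every sphere centred at $0$. Then $u_0$ is an orthogonal
sum of eigenfunctions of $\Delta_g$ on $\R^3$ that vanish outside $B_2$. Hence
the solutions of the wave, heat and Schr\"odinger equations with such data
vanish outside $B_2$ at all times.
\item If $z\in\C$ is not a Dirichlet eigenvalue of $-\Delta_g$ in $B_3$, then
every solution $u\in H^1(B_3)$ of $\Delta_gu+zu=0$ satisfies
$\partial_3u(0)=0$.
\end{enumerate}
\end{thm}

The mean zero condition cannot be omitted, because the heat kernel is positive.
The next medium acts on all the components of all fields.

\begin{thm}\label{thm:black}
For every $a>0$ there are a metric $g$ on $\R^3$, Euclidean outside $B_1$, and
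constants $c,C>0$ with the following property. Let $\omega\in\C$,
$\sigma_0\ge0$ and $0<R\le c/(1+|\omega|+\sigma_0)$. Let
$(E,H)\in H(\curl,B_R)^2$ solve \eqref{eq:maxwell} in the medium of $g$, with
$\dv(\varepsilon E)=\dv(\mu H)=0$. Then
\begin{equation}\label{eq:black}
\|(E,H)\|_{L^2(B_\rho)}\le C\exp\bigl(-c(R/\rho)^a\bigr)\,
\|(E,H)\|_{L^2(B_R)},\qquad0<\rho\le R .
\end{equation}
\end{thm}

The divergence conditions follow from \eqref{eq:maxwell} unless
$\omega(\omega+\ii\sigma_0)=0$.

\begin{rem}\label{rem:regularity}
Conclusion \eqref{eq:dark} is impossible for Lipschitz coefficients satisfying
\eqref{eq:ell}. In that case the Runge approximation for $\dv(\sigma\nabla w)=0$
provides three solutions whose gradients are independent at a given point
\cite{BalUhlmann,ACrunge}. By continuity in $\omega$ \cite{A2}, condition
\eqref{eq:det} then holds at that point for small $\omega>0$.
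\end{rem}

\subsection{Applications to hybrid problems}\label{sub:applications}

Fix a range of frequencies $\Kad=[K_{\min},K_{\max}]\subseteq(0,\infty)$. The
proofs of the following statements are in Section~\ref{sec:applications}.

\subsubsection{Complete sets of measurements need not exist}

In \cite{A2}, a set of frequencies and illuminations is called complete for the
determinant if, at each point, \eqref{eq:det} holds with a uniform lower bound
for one of the frequencies. Such sets allow $\varepsilon$ and $\sigma$ to be
reconstructed from internal magnetic fields.

\begin{prop}\label{prop:complete}
Consider the medium of Theorem~\ref{thm:mirror} with $\sigma_0>0$, and let
$\overline{B_3}\subseteq\Omega$.
\begin{enumerate}
\item For all illuminations $\varphi_i$ and all frequencies $\omega_i>0$,
\[
\det\begin{bmatrix}E^{\varphi_1}_{\omega_1}&E^{\varphi_2}_{\omega_2}&
E^{\varphi_3}_{\omega_3}\end{bmatrix}=0\qquad\text{on }\Gamma .
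\]
\item Let $\Omega=B_R$. Change $\mu$, $\varepsilon$ and $\sigma$ in $B_2$ in
any way that keeps them bounded, symmetric and uniformly positive. For every
axisymmetric $\varphi$ and every $\omega>0$, the fields $E^\varphi_\omega$ and
$H^\varphi_\omega$ do not change anywhere in $\Omega$.
\end{enumerate}
\end{prop}

Each explicit family of illuminations in \cite[\S2.2]{A2} contains the
axisymmetric field $\e_3$. For $\Omega=B_R$ the corresponding determinants
therefore vanish on the whole of $B_1$, at every frequency.

\subsubsection{Lower bounds for smooth isotropic media}

The lower bounds in \cite{A3} depend on derivatives of the coefficients. No
bound can depend on the contrast alone, even if the illuminations and the
frequency are chosen with full knowledge of the medium.

\begin{prop}\label{prop:smooth}
There are absolute constants $\lambda,\Lambda>0$ with the following property.
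Let $\overline{B_4}\subseteq\Omega$ and $\delta>0$. Then there is a scalar
function $\gamma\in C^\infty(\R^3)$, with $\lambda\le\gamma\le\Lambda$ and with
$\gamma=1$ in $B_{1/2}$ and outside $B_4$, such that for
$\mu=\varepsilon=\sigma=\gamma I$
\[
\bigl|\det\begin{bmatrix}E^{\varphi_1}_\omega&E^{\varphi_2}_\omega&
E^{\varphi_3}_\omega\end{bmatrix}(0)\bigr|
\le\delta\prod_{i=1}^3\|\varphi_i\|_{H(\curl,\Omega)}
\]
for all $\omega\in\Kad$ and all illuminations $\varphi_1,\varphi_2,\varphi_3$.
\end{prop}

\subsubsection{Hiding an inclusion from internal and boundary data}

In a smooth background, the effect of an inclusion of radius $\rho$ is in
general of the size of a power of $\rho$. In the medium of
Theorem~\ref{thm:black} it is exponentially small, over the whole range of
frequencies.

\begin{prop}\label{prop:shield}
Let $\overline{B_1}\subseteq\Omega$ and $0<\rho\le1$. Let $(E,H)$ solve
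\eqref{eq:maxwell}--\eqref{eq:bc} in the medium of Theorem~\ref{thm:black},
with $\sigma_0>0$ and $\omega\in\Kad$. Let $(E',H')$ solve the same problem in
any medium that satisfies \eqref{eq:ell} and agrees with this one outside
$B_\rho$. Then
\[
\|(E',H')\|_{L^2(B_\rho)}+\|(E'-E,H'-H)\|_{H(\curl,\Omega)^2}
\le C\exp(-c\rho^{-a})\,\|\varphi\|_{H(\curl,\Omega)},
\]
where $c,C>0$ depend only on $a$, $\sigma_0$, $\lambda$, $\Lambda$ and $\Kad$.
\end{prop}

\section{A mirror for axisymmetric fields}\label{sec:mirror}

\subsection{Differential forms}\label{sub:forms}

We identify vector fields with complex $1$-forms by means of the Euclidean
metric. Let $*$ be the Hodge star of $g$. Then $**=1$, the inner product of
$L^2(g)$ is $\langle u,v\rangle=\int u\wedge*\bar v$, and equations
\eqref{eq:maxwell} in the medium \eqref{eq:medium} read
\begin{equation}\label{eq:forms}
dE=\ii\omega*H,\qquad dH=-\ii(\omega+\ii\sigma_0)*E .
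\end{equation}
Let $\cD(U)$ be the space of forms $u\in L^2(U)$ with $du\in L^2(U)$ in the
sense of distributions. For functions this is $H^1(U)$, and for $1$-forms it is
$H(\curl,U)$. By mollification,
\begin{equation}\label{eq:parts}
\int du\wedge\psi=(-1)^{p+1}\int u\wedge d\psi
\end{equation}
for every $p$-form $u\in\cD_{\loc}(U)$ and every compactly supported
$(2-p)$-form $\psi\in\cD(U)$.

By an \emph{$n$-fold cover} we mean a locally Lipschitz map $F$ between
oriented manifolds of the same dimension, whose Jacobian is locally bounded
below by a positive constant, and under which almost every point has exactly
$n$ preimages. Branching is allowed. By the area formula, preimages of null
sets are null, and $\int F^*u=n\int u$ for integrable forms of top degree.
Hence $F^*$ is continuous on $L^2_{\loc}$. It commutes with $d$ on smooth
forms, because $F$ is locally Lipschitz, and so on $\cD_{\loc}$ by
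approximation. If the source carries the pull-back of the metric of the target,
then $F^*$ commutes with the Hodge star and multiplies squared $L^2$ norms by
$n$.

\subsection{The projections}

The average $\cA$ acts on forms by pull-back. Let $\cB$ be the average over all
of $SO(3)$, and put
\[
\Pi=\cA-\cB .
\]
These three operators commute with $d$, and are orthogonal projections for the
Euclidean metric. If $u$ is a $1$-form, then $\cB u$ has the form $f(r)\,dr$
and is closed. The next statement is proved in Section~\ref{sec:construction}.

\begin{prop}\label{prop:P}
There are a metric $g$ on $\R^3$, Euclidean outside $\{1<r<3\}$, and a
degree-preserving orthogonal projection $P$ on the forms in $L^2(\R^3,g)$, with
the following properties.
\begin{enumerate}
\item $P$ commutes with $*$ and with multiplication by bounded measurable
functions of $r$.
\item $Pu=\Pi u$ in $B_1$ and outside $B_3$.
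\item Put $P_-=\mathbf 1_{\{r<2\}}P$ and $P_+=\mathbf 1_{\{r>2\}}P$. If
$u\in\cD(\R^3)$, then $P_\pm u\in\cD(\R^3)$ and $dP_\pm u=P_\pm du$.
\end{enumerate}
\end{prop}

The essential point is that the sharp cut-off in (3) creates no singular term
on the sphere $r=2$. By (1), the values of $Pu$ in $B_R$ depend only on those
of $u$ in $B_R$. So $P_\pm$ act on forms defined in $B_R$, and multiplication
by radial cut-offs shows that (3) also holds in $\cD(B_R)$. In particular,
$P_\pm$ map solutions of \eqref{eq:forms} in $B_R$ to solutions.

\subsection{Proof of Theorems~\ref{thm:mirror} and~\ref{thm:scalar}}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
(1) The operator $D=*d$ on $1$-forms, with domain $H(\curl,\R^3)$, is
self-adjoint in $L^2(g)$. The evolution is the semigroup generated by
$(E,H)\mapsto(DH-\sigma_0E,-DE)$. By Proposition~\ref{prop:P}, $P_-$ commutes
with the generator, hence with the semigroup. The assumptions on the data give
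\[
(E_0,H_0)=\Pi(E_0,H_0)+\cB(E_0,H_0)=P_-(E_0,H_0)+\cB(E_0,H_0).
\]
The first term evolves within the range of $P_-$, whose elements vanish outside
$B_2$. The second consists of closed forms, so its evolution is
$(e^{-\sigma_0t}\cB E_0,\cB H_0)$, which vanishes outside $B_1$.

For the other two parts, note that
\begin{equation}\label{eq:monopole}
\cB E=\cB H=0\qquad\text{where }r<1\text{ or }r>3 .
\end{equation}
Indeed, the metric is Euclidean there, so $(\cB E,\cB H)$ solves
\eqref{eq:forms}. Both forms are closed, and $\omega>0$.

(2) The pair $P_-(E,H)$ solves \eqref{eq:forms} in $B_3$ and vanishes near
$\partial B_3$. It is zero because $\omega$ is non-resonant. Thus
$\Pi E=\Pi H=0$ in $B_1$, and \eqref{eq:monopole} gives the claim.

(3) Write $(E,H)=(E^\varphi_\omega,H^\varphi_\omega)$. The pair $P_+(E,H)$
solves \eqref{eq:forms} in $\Omega$. By \eqref{eq:monopole}, $P_+E=\cA E$ near
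$\partial\Omega$. Moreover $\cA E-\varphi=\cA(E-\varphi)$ has zero tangential
trace. So $P_+E$ satisfies \eqref{eq:bc}. By uniqueness $(E,H)=P_+(E,H)$, and
this pair vanishes in $B_2$.
\end{proof}

\begin{rem}
If $\sigma_0>0$, part (2) also holds at $\omega=0$, under the condition
$\dv(\mu H)=0$ imposed in \cite{A2}. Put $(e,h)=P_-(E,H)$. Then $de=0$ and
$dh=\sigma_0*e$, so $\sigma_0\|e\|^2=\int e\wedge d\bar h=0$ by
\eqref{eq:parts}. Now $h$ is closed and vanishes outside $B_2$, so $h=dq$ with
$q\in H^1$ compactly supported. As $d*h=0$, \eqref{eq:parts} gives $h=0$.
Finally, $\cB E$ and $\cB H$ are radial and divergence free in $B_1$, so they
vanish there.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
The self-adjoint operator $\Delta_g=*d*d$ has the domain
$\{u\in\cD(\R^3):*du\in\cD(\R^3)\}$, so it commutes with $P_-$. The domain of
its restriction to the range of $P_-$ embeds continuously in $H^1_0(B_3)$. This
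restriction therefore has compact resolvent, and the range of $P_-$ has an
orthonormal basis of eigenfunctions. Since $u_0=\Pi u_0=P_-u_0$, this proves
(1).

In (2), $P_-u\in H^1_0(B_3)$ solves the same equation as $u$, so it is zero.
Hence $\cA u=\cB u$ in $B_1$, and
$\partial_3u(0)=\partial_3\cA u(0)=\partial_3\cB u(0)=0$.
\end{proof}

\section{A point at which every field vanishes}\label{sec:black}

In this section we prove Theorem~\ref{thm:black}. Put $\kappa=2a$.

\subsection{The medium}

Let $\T^2=\R^2/\Z^2$. The symmetric matrix
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ has the eigenvalues
$b=(3+\sqrt5)/2$ and $1/b$. Let $(y_1,y_2)$ be orthonormal coordinates along
the corresponding eigenvectors. The inverse matrix defines an automorphism $M$
of $\T^2$, with $M(y_1,y_2)=(y_1/b,by_2)$. If $\xi=2\pi(n_1,n_2)$ with
$(n_1,n_2)\in\Z^2\setminus\{0\}$, then the components of $\xi$ in the new
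coordinates satisfy
\begin{equation}\label{eq:dioph}
|\xi_1\xi_2|=\frac{4\pi^2}{\sqrt5}\,|n_2^2+n_1n_2-n_1^2|\ge2 ,
\end{equation}
because the integer $n_2^2+n_1n_2-n_1^2$ is not zero. The model is
$(0,1)\times\T^2$ with the smooth Riemannian metric
\[
\hat g=dr^2+r^2\bigl(r^{2\kappa}dy_1^2+r^{-2\kappa}dy_2^2\bigr).
\]

\begin{lem}\label{lem:sol}
There are a metric $g$ on $\R^3$, Euclidean outside $B_1$, and a $2$-fold cover
$G\colon(0,1)\times\T^2\to B_1\setminus\{0\}$ such that $|G(r,y)|=r$,
$G(r,-y)=G(r,y)$ and $G^*g=\hat g$.
\end{lem}

\begin{proof}
The quotient $Q=\T^2/(y\sim-y)$ is a polyhedral sphere, the double of a square.
Let $\varpi\colon\T^2\to Q$ be the quotient map, and let $h\colon Q\to S^2$ be
an orientation-preserving bi-Lipschitz homeomorphism. The map $M$ induces an
orientation-preserving piecewise linear homeomorphism of $Q$. Every such
homeomorphism of a sphere is piecewise linearly isotopic to the identity
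\cite{Gugenheim}. Thus there are maps $M_\tau\colon Q\to Q$, $0\le\tau\le1$,
with $M_0=\mathrm{id}$ and $M_1\circ\varpi=\varpi\circ M$, such that
$(\tau,q)\mapsto(\tau,M_\tau q)$ is a piecewise linear homeomorphism. In
particular it is bi-Lipschitz.

Define $s=s(r)$ by $b^{-s}=r^\kappa$, and set
\[
G(r,y)=r\,G_r(y),\qquad G_r=h\circ M_{s-j}\circ\varpi\circ M^j\quad
\text{if }j\le s\le j+1,\quad j=0,1,\dots
\]
The definitions agree at integer values of $s$. So $G$ is locally Lipschitz,
and its fibres are the sets $\{(r,\pm y)\}$. Almost everywhere,
\[
|DG_r\,v|^2\asymp|M^jv|^2\asymp r^{2\kappa}v_1^2+r^{-2\kappa}v_2^2,\qquad
r|\partial_rG_r|\le C\kappa ,
\]
with absolute constants. The image of a tangent vector $(t,v)$ has squared
Euclidean length $t^2+r^2|t\,\partial_rG_r+DG_r\,v|^2$. This is comparable to
its squared $\hat g$-length, with constants that depend only on $\kappa$. Since
$\hat g$ is invariant under $y\mapsto-y$, it is the pull-back of a measurable
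tensor $g$ on $B_1$, and we have shown that $g$ is uniformly comparable to the
Euclidean metric.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:black}}

Take $R\le1$ with
\begin{equation}\label{eq:R}
(1+2\kappa)(|\omega|+\sigma_0)R\le\tfrac12 .
\end{equation}
Pull $E$ and $H$ back by $G$, keeping their names. From now on, norms and stars
refer to $\hat g$. On $(0,R)\times\T^2$ the two forms are square integrable,
invariant under $y\mapsto-y$, and satisfy \eqref{eq:forms} and $d*E=d*H=0$. By
elliptic regularity they are smooth. Translations in $y$ are isometries, so the
Fourier components $(E_\xi,H_\xi)$, proportional to $e^{\ii\xi\cdot y}$,
satisfy the same equations. They are orthogonal on each level set of $r$.

By symmetry, the components with $\xi=0$ have the form $f(r)\,dr$. The
divergence condition makes $r^2f$ constant, and square integrability forces
$f=0$.

Fix $\xi\ne0$, and put
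\[
m(r)^2=r^{-2\kappa}\xi_1^2+r^{2\kappa}\xi_2^2,\qquad
w=\frac{r^{-2\kappa}\xi_1^2}{m^2},\qquad
V=-\ii\Bigl(\frac{w}{\xi_1}\partial_{y_1}+\frac{1-w}{\xi_2}\partial_{y_2}\Bigr).
\]
By \eqref{eq:dioph}, $m\ge1$. Let $V'$ be the derivative of $V$ in $r$. Since
$w'=-4\kappa w(1-w)/r$, direct computation gives
\[
Ve^{\ii\xi\cdot y}=e^{\ii\xi\cdot y},\qquad V'e^{\ii\xi\cdot y}=0,\qquad
|V|=\frac rm,\qquad|V'|^2=\frac{16\kappa^2w(1-w)}{m^2}\le4\kappa^2 .
\]
Let $U$ be $E_\xi$ or $H_\xi$, and let $p=U(V)$. The Lie derivative of $U$
along $V$ is $U+U(V')\,dr$, so Cartan's formula reads
$U+U(V')\,dr=dp+\iota_VdU$. Evaluating it on $V'$ gives $U(V')=dU(V,V')$.
Therefore
\begin{equation}\label{eq:gauge}
|p|\le\frac rm|U|,\qquad|U-dp|\le(1+2\kappa)\,r\,|dU| .
\end{equation}

Let $N(t)=\int_{\{r<t\}}(|E_\xi|^2+|H_\xi|^2)$. As $d*U=0$, Stokes' theorem
reduces $\int_{\{\delta<r<t\}}dp\wedge*\bar U$ to boundary terms. By
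\eqref{eq:gauge}, their moduli, summed over the two choices of $U$, add up to
at most $tN'(t)/m(t)+\delta N'(\delta)$. Since $N$ is finite,
$\delta N'(\delta)\to0$ along a sequence $\delta\to0$. By \eqref{eq:forms},
\[
|E_\xi||dE_\xi|+|H_\xi||dH_\xi|\le(|\omega|+\sigma_0)(|E_\xi|^2+|H_\xi|^2).
\]
Writing $U=dp+(U-dp)$ and using \eqref{eq:gauge} and \eqref{eq:R}, we obtain
\[
N(t)\le\frac{t}{m(t)}N'(t)+\frac12N(t),\qquad0<t<R .
\]
Hence $N(\rho)\le N(R)\exp\bigl(-\frac12\int_\rho^Rm\,dr/r\bigr)$. By the
inequality of arithmetic and geometric means and by \eqref{eq:dioph},
\begin{align*}
\int_\rho^Rm\,\frac{dr}r
&\ge\frac{|\xi_1|(\rho^{-\kappa}-R^{-\kappa})+|\xi_2|(R^\kappa-\rho^\kappa)}
{\sqrt2\,\kappa}\\
&\ge\frac{\sqrt{2|\xi_1\xi_2|}}{\kappa}
\Bigl((R/\rho)^{\kappa/2}-(\rho/R)^{\kappa/2}\Bigr)
\ge\frac{(R/\rho)^a-1}{a}.
\end{align*}
This bound does not depend on $\xi$. Summing over $\xi$ and returning to $B_R$
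by Lemma~\ref{lem:sol}, we get \eqref{eq:black}. \qed

\section{Applications to hybrid problems}\label{sec:applications}

We now prove the statements of Subsection~\ref{sub:applications}. We need the
usual energy estimate.

\begin{lem}\label{lem:energy}
Assume \eqref{eq:ell} and $\omega\in\Kad$. Let $e,h\in H(\curl,\Omega)$ satisfy
$e\times\nu=0$ and
\[
\curl e=\ii\omega\mu h+J_1,\qquad
\curl h=-\ii(\omega\varepsilon+\ii\sigma)e+J_2 .
\]
Then $\|(e,h)\|_{H(\curl,\Omega)^2}\le C\|(J_1,J_2)\|_{L^2(\Omega)}$, where $C$
depends only on $\lambda$, $\Lambda$ and $\Kad$. In particular,
$\|(E^\varphi_\omega,H^\varphi_\omega)\|_{H(\curl,\Omega)^2}
\le C\|\varphi\|_{H(\curl,\Omega)}$.
\end{lem}

\begin{proof}
The identity $\int\curl e\cdot\bar h=\int e\cdot\curl\bar h$ becomes
\[
\int\sigma e\cdot\bar e+\ii\omega\int(\varepsilon e\cdot\bar e-\mu h\cdot\bar h)
=\int(J_1\cdot\bar h-e\cdot\bar J_2).
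\]
Its real part bounds $\|e\|^2$ by $C\|(J_1,J_2)\|\,\|(e,h)\|$. Its imaginary
part then gives the same bound for $\|h\|^2$, and the equations control the
curls. For the last claim take $(e,h)=(E^\varphi_\omega-\varphi,H^\varphi_\omega)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
By \eqref{eq:dark}, the third row of the matrix in (1) vanishes on $\Gamma$. In
(2), the original fields vanish in $B_2$ by Theorem~\ref{thm:mirror}(3). So
they also solve the modified problem, whose solution is unique.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $A=\sqrt{\det g}\,g^{-1}$, with $g$ from Theorem~\ref{thm:mirror}. By a
theorem of Marino and Spagnolo \cite{MarinoSpagnolo}, every symmetric uniformly
elliptic tensor is the $H$-limit of scalar coefficients, whose positive lower
and upper bounds depend only on its ellipticity constants. We also use that
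$H$-convergence is local, is metrizable for fixed bounds, and is implied by
convergence almost everywhere \cite{MuratTartar}. Apply the theorem in the
shell, extend by $1$, and mollify. This gives smooth functions $\gamma_n$, with
$\lambda\le\gamma_n\le\Lambda$ and equal to $1$ in $B_{1/2}$ and outside $B_4$,
such that $\gamma_nI$ $H$-converges to $A$ in $\Omega$.

Take any $\omega_n\in\Kad$ and any $\varphi_n$ with
$\|\varphi_n\|_{H(\curl,\Omega)}\le1$. Let $(E_n,H_n)$ be the corresponding
fields for $\mu=\varepsilon=\sigma=\gamma_nI$. We claim that
$E_n(0)\cdot\e_3\to0$. By Lemma~\ref{lem:energy}, every subsequence has a
further subsequence along which $\omega_n\to\omega$,
$(E_n,H_n)\rightharpoonup(E,H)$ in $H(\curl,\Omega)^2$, and
$\gamma_nE_n\rightharpoonup J$ in $L^2$. Given $w\in C_c^\infty(\Omega)$, let
$w_n\in H^1_0(\Omega)$ solve $\dv(\gamma_n\nabla w_n)=\dv(A\nabla w)$. By
$H$-convergence, $\nabla w_n\rightharpoonup\nabla w$ and
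$\gamma_n\nabla w_n\rightharpoonup A\nabla w$. Since $\dv(\gamma_nE_n)=0$ and
$\curl E_n$ is bounded in $L^2$, the div--curl lemma applies to both sides of
\[
(\gamma_nE_n)\cdot\nabla w_n=E_n\cdot(\gamma_n\nabla w_n).
\]
It gives $J\cdot\nabla w=AE\cdot\nabla w$ a.e. for every $w$, so $J=AE$. In the
same way $\gamma_nH_n\rightharpoonup AH$. Thus $(E,H)$ solves
\eqref{eq:maxwell} in the medium of $g$ with $\sigma_0=1$, and
$E(0)\cdot\e_3=0$. In $B_{1/2}$ we have
$\Delta E_n+\omega_n(\omega_n+\ii)E_n=0$. Interior estimates then give
$|E_n(0)|\le C$ and $E_n(0)\to E(0)$, which proves the claim.

Consequently, for illuminations of norm at most $1$ and $\omega\in\Kad$, the
entries of the matrix in the statement are uniformly bounded, and its third row
tends to zero uniformly as $n\to\infty$. Take $\gamma=\gamma_n$ with $n$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shield}]
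Apply Theorem~\ref{thm:black} with a radius $R\le1$ that is admissible for all
$\omega\in\Kad$. Together with Lemma~\ref{lem:energy}, it gives
\[
\|(E,H)\|_{L^2(B_\rho)}\le C\exp(-c\rho^{-a})\|\varphi\|_{H(\curl,\Omega)},
\qquad0<\rho\le1 .
\]
The difference $(E'-E,H'-H)$ satisfies the system of Lemma~\ref{lem:energy} for
the modified medium. Its sources vanish outside $B_\rho$ and are bounded
pointwise by $C(|E|+|H|)$. The lemma and the triangle inequality finish the
proof.
\end{proof}

\section{Construction of the mirror}\label{sec:construction}

This section proves Proposition~\ref{prop:P}. Let $\theta\in[0,\pi]$ be the
colatitude and $\beta\in\R/2\pi\Z$ the longitude on $S^2$. The winding map
\[
W(\theta,\beta)=(\theta,2\beta)
\]
is a $2$-fold cover of $S^2$. We extend maps of $S^2$ to $\R^3$ by homogeneity
of degree one.

\subsection{A Latt\`es map}

The iterates of $W$ stretch in one direction only. If a suitable homeomorphism
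is inserted after each of them, they stretch all directions equally.

\begin{lem}\label{lem:lattes}
There are uniformly bi-Lipschitz homeomorphisms $\Phi_\tau$ of $S^2$,
$0\le\tau\le1$, with $\Phi_0=\mathrm{id}$ and with
$(\tau,y)\mapsto\Phi_\tau(y)$ Lipschitz, such that $L=\Phi_1\circ W$ satisfies
\begin{equation}\label{eq:lattes}
C^{-1}2^{j/2}|v|\le|DL^j(y)\,v|\le C2^{j/2}|v|
\end{equation}
for all $j\ge0$, almost every $y\in S^2$ and all tangent vectors $v$ at $y$.
\end{lem}

\begin{proof}
We work on the octahedron $O=\{|x_1|+|x_2|+|x_3|=1\}$. Let
$q(\beta)$, $\beta\in\R/2\pi\Z$, run through its equator at constant speed,
with $q(0)=\e_1$ and $q(\pi/2)=\e_2$. Identify $S^2$ with $O$ by
\[
(\theta,\beta)\longmapsto(1-|z|)\,q(\beta)+z\,\e_3,\qquad z=1-2\theta/\pi .
\]
On each closed hemisphere this is the cone over the bi-Lipschitz map $q$, so
the identification is bi-Lipschitz.

Let $R_\tau$ be the rotation about the $x_1$ axis by the angle $\pi\tau/2$, and
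let $\Phi_\tau(x)$ be the radial projection of $R_\tau x$ onto $O$. These maps
have the required regularity. Since $R_1$ preserves $O$, we have $\Phi_1=R_1$,
and this map sends $\pm\e_2$ to $\pm\e_3$.

Cut $O$ into the sixteen triangles with vertices $\pm\e_3$, $q(n\pi/4)$ and
$q((n+1)\pi/4)$, for $n=0,\dots,7$. Each of them is half of a face, and has
exactly one vertex $x_*$ at the midpoint of an equatorial edge. Both $q(\beta)$
and $q(2\beta)$ are affine for $n\pi/4\le\beta\le(n+1)\pi/4$. So $W$ maps each
triangle affinely onto a face, and it sends $x_*$ to $\pm\e_2$. Therefore $L$
maps each triangle affinely onto a face, and sends $x_*$ to $\pm\e_3$.

Give the faces of $O$ the flat metric $g_0=dx_1^2+dx_2^2$. It is comparable to
the induced metric, because no face is vertical. For $g_0$, a face is a right
isosceles triangle with legs $1$ and right angle at $\pm\e_3$. Each of the
sixteen triangles is a right isosceles triangle with legs $1/\sqrt2$ and right
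angle at $x_*$. Hence $L$ is a similarity of ratio $\sqrt2$ on each of them.
Thus $(L^j)^*g_0=2^jg_0$ a.e., which implies \eqref{eq:lattes}.
\end{proof}

The maps $\Phi_\tau$ are isotopic to the identity, so their Jacobians are
positive a.e.

\subsection{The model and its transplantation}

Let $X=\R^3\setminus\{r=2\}$. Put $k(r)=1/|r-2|$ for $1<r<3$, and $k(r)=1$
otherwise. The model is $X$ with the axisymmetric tensor
\begin{equation}\label{eq:horn}
\hat g=dr^2+r^2\bigl(k^{-2}d\theta^2+k^2\sin^2\theta\,d\beta^2\bigr).
\end{equation}
It has the Euclidean volume form and is Euclidean outside the shell. It is
locally comparable to the Euclidean metric on $X$, and degenerates as $r\to2$.
We denote its Hodge star by $\hat*$.

Define $s=s(r)\ge0$ by $2^s=k^2$. Fix a Lipschitz function
$\chi\colon\R\to[0,1]$, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on
$[\frac23,\infty)$. For $j\ge0$ set
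\[
U_j=\{x\in X:j-\tfrac13<s<j+\tfrac43\},\qquad
F_j(ry)=r\,\Phi_{\chi(s-j)}\circ W\circ L^j(y),\quad y\in S^2 .
\]
The open sets $U_j$ cover $X$, and only consecutive ones meet. The map
$F_j\colon U_j\to U_j$ is a $2^{j+1}$-fold cover that preserves $r$. On
$U_j\cap U_{j+1}$ we have $F_j=L^{j+1}$, and so
\begin{equation}\label{eq:overlap}
F_{j+1}=W\circ F_j .
\end{equation}

Let $\alpha$ be an axisymmetric covariant tensor field on $X$. Its coefficients
in the coframe $dr,d\theta,d\beta$ do not depend on $\beta$. Let $\alpha_j$ be
the field obtained by replacing $d\beta$ with $2^{-j-1}d\beta$. Then
$(W^{j+1})^*\alpha_j=\alpha$ and $W^*\alpha_{j+1}=\alpha_j$. By
\eqref{eq:overlap}, the formulas
\[
\cT\alpha=F_j^*\alpha_j\qquad\text{on }U_j
\]
agree on the overlaps. They define a tensor field $\cT\alpha$ almost everywhere
on $\R^3$. Outside the shell $F_0=W$, so $\cT\alpha=\alpha$ there. The mirror
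is
\[
g=\cT\hat g .
\]

\begin{lem}\label{lem:T}
The tensor $g$ is a metric on $\R^3$. On axisymmetric forms, $\cT$ commutes
with complex conjugation and with multiplication by functions of $r$, and
\[
\cT\hat*\alpha=*\cT\alpha,\qquad\|\cT\alpha\|_{L^2(g)}=\|\alpha\|_{L^2(\hat g)} .
\]
If in addition $\alpha\in\cD_{\loc}(X)$, then $\cT\alpha\in\cD_{\loc}(X)$ and
$d\cT\alpha=\cT d\alpha$ in $X$.
\end{lem}

\begin{proof}
All the constants in this proof are absolute. On the part of $U_j$ that lies in
the shell we have $r\asymp1$ and $k^2\asymp2^j$. Hence
\[
\hat g_j=dr^2+r^2\bigl(k^{-2}d\theta^2+k^24^{-j-1}\sin^2\theta\,d\beta^2\bigr)
\asymp dr^2+2^{-j}\bigl(d\theta^2+\sin^2\theta\,d\beta^2\bigr).
\]
Write $F_j(ry)=rf_r(y)$. By Lemma~\ref{lem:lattes},
$|Df_r\,v|\asymp2^{j/2}|v|$ and $|\partial_rf_r|\le C|s'|\le Ck\le C2^{j/2}$
a.e. So the squared $g$-length of a tangent vector $t\partial_r+v$ is
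comparable to
\[
t^2+2^{-j}|t\,\partial_rf_r+Df_r\,v|^2\asymp t^2+|v|^2 .
\]
Thus $g$ is a metric.

Both $F_j$ and $W^{j+1}$ are $2^{j+1}$-fold covers that preserve $r$. They pull
$(\hat g_j,\alpha_j)$ back to $(g,\cT\alpha)$ and to $(\hat g,\alpha)$,
respectively. By Subsection~\ref{sub:forms}, this gives the identity for the
stars, and the equality of the norms over $\{j\le s<j+1\}$. We then sum over
$j$.

Finally, let $\alpha\in\cD_{\loc}(X)$ be a $p$-form, let $\psi$ be a smooth
compactly supported $(2-p)$-form on $U_j$, and put
$\tilde\psi=(W^{j+1})^*\psi$. By \eqref{eq:parts},
\[
2^{j+1}\!\int(d\alpha)_j\wedge\psi=\int d\alpha\wedge\tilde\psi
=(-1)^{p+1}\!\int\alpha\wedge d\tilde\psi
=(-1)^{p+1}2^{j+1}\!\int\alpha_j\wedge d\psi .
\]
So $d\alpha_j=(d\alpha)_j$ in the whole of $U_j$, including the axis. It
remains to recall that $F_j^*$ commutes with $d$.
\end{proof}

\subsection{The singular sphere}

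Let $\cH$ be the closed subspace of forms $\alpha\in L^2(X,\hat g)$ with
$\Pi\alpha=\alpha$. We describe it by means of the zonal spherical harmonics
$Y=Y_\ell(\theta)$. Put
\[
dS=\sin\theta\,d\theta\wedge d\beta,\qquad Z=Y'(\theta)\sin\theta\,d\beta,
\qquad\text{so that}\qquad dZ=-\ell(\ell+1)\,Y\,dS .
\]
We say that a form has \emph{type $\ell$} if it can be written as
\begin{equation}\label{eq:type}
f_1Y+f_2\,dY+f_3Z+f_4Y\,dS+dr\wedge(f_5Y+f_6\,dY+f_7Z+f_8Y\,dS),
\end{equation}
where the $f_i$ are functions of $r$. The families $(Y_\ell)_{\ell\ge0}$ and
$(Y'_\ell)_{\ell\ge1}$ are orthogonal bases of $L^2(\sin\theta\,d\theta)$. In
view of \eqref{eq:horn}, every axisymmetric form in $L^2(\hat g)$ is therefore
an orthogonal sum of forms of types $\ell=0,1,\dots$, and $\hat*$ preserves
types. Type $0$ consists of the $SO(3)$-invariant forms. So $\cH$ is the sum of
the types $\ell\ge1$. It is stable under $\hat*$, under conjugation, and under
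multiplication by bounded functions of $r$.

\begin{lem}\label{lem:cutoff}
Let $\alpha\in\cH$, and suppose that its exterior derivative in $X$ belongs to
$L^2(X,\hat g)$. Then $\cT\alpha\in\cD(\R^3)$ and $d\cT\alpha=\cT d\alpha$ in
$\R^3$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:T}, the conclusion holds for forms that vanish near $r=2$.
Since $\cT$ is an isometry and $d$ is a closed operator, it suffices to
approximate $\alpha$ by such forms in the norm
$\|\alpha\|_{L^2(\hat g)}+\|d\alpha\|_{L^2(\hat g)}$.

The component of type $\ell$ is an isotypic component for $SO(3)$. It is a
weighted average of pull-backs by rotations, so taking it commutes with $d$.
The expansions of $\alpha$ and $d\alpha$ both converge in $L^2(\hat g)$. We may
thus assume that $\alpha$ is given by \eqref{eq:type} with one fixed
$\ell\ge1$. The constants below may depend on $\ell$.

Let $\eta_n(r)\in[0,1]$ be smooth, equal to $0$ for $|r-2|\le1/n$ and to $1$
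for $|r-2|\ge2/n$, with $|\eta_n'|\le2n$. Then $|\eta_n'|\le4k$ for $n\ge2$.
Put
\[
\alpha'=f_2Y-\frac{f_4}{\ell(\ell+1)}Z,\qquad\alpha''=f_1Y+f_3Z,\qquad
\alpha^{(n)}=\eta_n\alpha+d\eta_n\wedge\alpha' .
\]
In the sense of distributions,
$d(d\eta_n\wedge\alpha')=-d\eta_n\wedge(f_2\,dY+f_4Y\,dS)$. Hence
\[
d\alpha^{(n)}=\eta_n\,d\alpha+d\eta_n\wedge\alpha'' .
\]
Let $\|\cdot\|_r$ be the $L^2(\hat g)$ norm over the sphere of radius
$r\in(1,3)$. By \eqref{eq:horn},
\[
\|Y\|_r\asymp\|Y\,dS\|_r\asymp1,\qquad\|dY\|_r\asymp k,\qquad
\|Z\|_r\asymp k^{-1}.
\]
The terms of $d\alpha$ that do not contain $dr$ are
$f_1\,dY-\ell(\ell+1)f_3Y\,dS$. Consequently
\[
k\|\alpha'\|_r\le C\bigl(k|f_2|+|f_4|\bigr)\le C\|\alpha\|_r,\qquad
k\|\alpha''\|_r\le C\bigl(k|f_1|+|f_3|\bigr)\le C\|d\alpha\|_r .
\]
So the $L^2(\hat g)$ norms of $d\eta_n\wedge\alpha'$ and
$d\eta_n\wedge\alpha''$ are bounded by a constant times those of $\alpha$ and
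$d\alpha$ over $\{|r-2|\le2/n\}$, which tend to zero. Thus
$\alpha^{(n)}\to\alpha$ and $d\alpha^{(n)}\to d\alpha$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:P}}

Regard $\cT$ as an isometry from $\cH$ into $L^2(\R^3,g)$, and let $\cT^*$ be
its adjoint. Then
\[
P=\cT\cT^*
\]
is the orthogonal projection onto $\cT\cH$, and it preserves degrees. The space
$\cT\cH$ is stable under the unitary involution $*$ and under multiplication by
bounded functions of $r$. This proves (1). Outside the shell both $g$ and
$\hat g$ are Euclidean and $\cT$ is the identity. So $\cT^*u=\Pi u$ for every
$u$ that vanishes in the shell, and (2) follows.

For (3), observe that for $u\in L^2(g)$ and $\alpha\in\cH$ of complementary
degrees,
\[
\int\cT^*u\wedge\alpha=\langle\cT^*u,\hat*\bar\alpha\rangle
=\langle u,*\overline{\cT\alpha}\rangle=\int u\wedge\cT\alpha .
\]
Let $\psi$ be a smooth form with compact support in $X$. Then $\Pi\psi$ has the
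same properties and belongs to $\cH$. The integral of a wedge product is
invariant under rotations, and $\Pi\cT^*u=\cT^*u$. Therefore
\begin{equation}\label{eq:dual}
\int\cT^*u\wedge\psi=\int\cT^*u\wedge\Pi\psi=\int u\wedge\cT\Pi\psi .
\end{equation}
Now let $u\in\cD(\R^3)$ be a $p$-form, and let $\psi$ have degree $2-p$. By
Lemma~\ref{lem:T}, $\cT\Pi\psi$ is a compactly supported element of
$\cD(\R^3)$, with exterior derivative $\cT\Pi d\psi$. From \eqref{eq:dual} and
\eqref{eq:parts} we get
\begin{align*}
\int\cT^*du\wedge\psi&=\int du\wedge\cT\Pi\psi\\
&=(-1)^{p+1}\int u\wedge\cT\Pi d\psi=(-1)^{p+1}\int\cT^*u\wedge d\psi .
\end{align*}
That is, $d\cT^*u=\cT^*du$ in $X$. Let $\mathbf 1_-$ and $\mathbf 1_+$ be the
indicator functions of $\{r<2\}$ and $\{r>2\}$. They are locally constant on
$X$, so the form $\mathbf 1_\pm\cT^*u\in\cH$ has the exterior derivative
$\mathbf 1_\pm\cT^*du\in L^2(\hat g)$ in $X$. By Lemma~\ref{lem:cutoff},
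\[
P_\pm u=\cT(\mathbf 1_\pm\cT^*u)\in\cD(\R^3),\qquad
dP_\pm u=\cT(\mathbf 1_\pm\cT^*du)=P_\pm du .
\]
This completes the proof. \qed

\end{document}
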